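# Zero-free ambiguity functions by one integration by parts

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gröchenig, Jaming and Malinnikova proved that the ambiguity function of $t^ne^{-t}\mathbf 1_{(0,\infty)}(t)$ has no zeros, by showing that a certain polynomial is Hurwitz. We prove this theorem with one integration by parts of a polynomial over $[0,1]$. The proof uses no theory of special functions, no orthogonality and no induction. We also give short proofs of their theorems on step functions and on the real part of the Wigner distribution. For step functions we obtain an exact criterion.

## 1. The theorems, earlier proofs, and what is new

The ambiguity function and the Wigner distribution are

$$
A(f,g)(x,\xi)=\int f(t+\tfrac x2)\,\overline{g(t-\tfrac x2)}\,e^{-2\pi i\xi\cdot t}\,dt,
$$

$$
W(f,g)(x,\xi)=\int f(x+\tfrac t2)\,\overline{g(x-\tfrac t2)}\,e^{-2\pi i\xi\cdot t}\,dt .
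$$

They differ by a rescaling and a reflection of $g$. The paper [GJM] asks when they have no zeros. We use the numbering of its arXiv version.

### The main theorem

For an integer $n\ge0$, put

$$
f_n(t)=t^ne^{-t}\mathbf 1_{(0,\infty)}(t),\qquad A_n(z)=\sum_{k=0}^n\binom nk (n+k)!\,z^{n-k}.
$$

**Theorem 1** ([GJM, Theorem 4.2]). *Every zero of $A_n$ has strictly negative real part, and $A(f_n,f_n)$ has no zeros in $\mathbb R^2$.*

Up to normalization, $A_n$ is the reverse of the Bessel polynomial $Y_n$ of Krall and Frink [KF]. Its stability is classical; see Storch [S]. The main existing proofs are the following.

1. **Bessel functions.** In [GJM], $A_n$ is expressed through the Macdonald function $K_{n+1/2}$. Macdonald's theorem on the zeros of $K_\nu$ is then quoted [M], [W, §15.7].
2. **Orthogonal polynomials.** Csordas, Charalambides and Waleffe [CCW] write the coefficients as successive derivatives of a Jacobi polynomial. They combine orthogonality with a weighted energy identity.
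3. **Recurrence in the degree.** This is the simplest earlier proof I know; see [NZ, §3.2] for a recent account. One first establishes $Y_{n+1}=(2n+1)xY_n+Y_{n-1}$ by comparing the factorial coefficients of three polynomials. One then proves by induction the stronger statement $\operatorname{Re}(Y_{n+1}/Y_n)>0$ for $\operatorname{Re}x\ge0$. Finally one inverts the variable.

**What is new.** The proof in Section 2 works with a single $n$ and a single root. Its only input is the ratio of two consecutive terms of $A_n$, which is read off from the definition. It needs no identity between different members of the family and no stronger inductive statement. The same step excludes both the right half-plane and the imaginary axis.

Compared with proofs 1 and 2, this removes the outside theory. Proof 3 is also short, so the saving there is in ingredients more than in length. Since our argument does not use induction, it also applies to non-integer exponents.

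Multiplying a differential equation by the conjugate of its solution is a classical device (Lommel's method, or Hille's Green transform [Hi]). The equation we use is a rescaling of the one in [KF]. The point is that in this form, on the segment $[0,1]$, every term has an evident sign. I have not seen this proof in the literature.

### The two companion theorems

We also reprove the other two results highlighted in the abstract of [GJM]. The three proofs are independent.

Let $0<\alpha<1$, $a_{2j}=j$ and $a_{2j+1}=j+\alpha$. For positive numbers $(c_k)_{k\in\mathbb Z}$, put

$$
\varphi=\sum_k c_k\mathbf 1_{(a_k,a_{k+1})},\qquad V(x,\xi)=\int_x^{x+1}\varphi(t)e^{-2\pi i\xi t}\,dt .
$$

Thus $V$ is the short-time Fourier transform of $\varphi$ with window $\mathbf 1_{(0,1)}$, and $W(\varphi,\mathbf 1_{(0,1)})(x,\xi)=2e^{4\pi ix\xi}V(2x-1,2\xi)$.

**Theorem 2.** *Let $\alpha$ be irrational. Then $V$ has no zeros if and only if $(c_k)$ is strictly monotone. In particular, $V$ has a zero whenever $\varphi\in L^p$ with $p<\infty$, while every bounded strictly monotone sequence gives a zero-free $V$ with $\varphi\in L^\infty$.*

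The last sentence is [GJM, Theorem 7.3]. The word "monotonic" there must be read strictly, since constant sequences give zeros. The equivalence is new.

The proof in [GJM] finds zeros by using almost periodic functions at a strict peak of $(c_k)$. We use only the triangle inequality and the intermediate value theorem. This also covers summable sequences without a strict peak, such as $c_k=2^{-|2k-1|}$.

A *generalized Gaussian* is a function $e^q\in L^2(\mathbb R^d)$ with $q$ a complex quadratic polynomial.

**Theorem 3** ([GJM, Theorem 5.4]). *Let $f,g\in L^2(\mathbb R^d)$. If $\operatorname{Re}W(f,g)$ or $\operatorname{Im}W(f,g)$ has no zeros, then $f$ and $g$ are multiples of the same generalized Gaussian.*

The proof in [GJM] supplements Hudson's argument with polarization, metaplectic covariance and Hardy's uncertainty principle. We replace these three tools by Liouville's theorem.

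## 2. Proof of the main theorem

Suppose $A_n(z)=0$. Then $n\ge1$ and $z\neq0$. Put

$$
p(t)=\sum_{k=0}^n p_kt^k,\qquad p_k=\binom nk(n+k)!\,z^{n-k},
$$

so that $p(1)=0$ and $p(0)\ne0$. With $p_{n+1}=0$, consecutive coefficients satisfy

$$
z(k+1)p_{k+1}=(n-k)(n+k+1)\,p_k=\bigl(n(n+1)-k(k+1)\bigr)p_k .
$$

In other words,

$$
zp'=n(n+1)p-(t^2p')'. \tag{1}
$$

Multiply by $\bar p$ and integrate by parts over $[0,1]$. The boundary term $t^2p'\bar p$ vanishes at both ends, so

$$
z\int_0^1p'\bar p\,dt=\int_0^1\Bigl(n(n+1)|p|^2+t^2|p'|^2\Bigr)dt>0. \tag{2}
$$

But

$$
\operatorname{Re}\int_0^1p'\bar p\,dt=\tfrac12\Bigl[\,|p|^2\Bigr]_0^1=-\tfrac12|p(0)|^2<0. \tag{3}
$$

Thus $z$ is a positive number divided by a number with negative real part. Hence $\operatorname{Re}z<0$.

For the ambiguity function, put $\sigma=2+2\pi i\xi$ and substitute $t=s+|x|/2$. The binomial theorem and $\int_0^\infty s^me^{-\sigma s}ds=m!\,\sigma^{-m-1}$ give

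$$
A(f_n,f_n)(x,\xi)=e^{-\sigma|x|/2}\int_0^\infty s^n(s+|x|)^ne^{-\sigma s}\,ds
=\frac{e^{-\sigma|x|/2}}{\sigma^{2n+1}}\,A_n(\sigma|x|). \tag{4}
$$

This is nonzero because $\operatorname{Re}(\sigma|x|)\ge0$. ∎

**Remark (real exponents; not needed above).** The same argument shows that $A(f_\nu,f_\nu)$ has no zeros for every real $\nu>-\frac12$, that is, whenever $f_\nu\in L^2$. This can also be deduced from Macdonald's theorem.

The first equality in (4) still holds. For $x=0$ the integral is $\Gamma(2\nu+1)\sigma^{-2\nu-1}\ne0$. For $r=|x|>0$, set

$$
z=\sigma r,\qquad w=r+ts,\qquad h(s,t)=s^\nu w^\nu e^{-\sigma s},\qquad p(t)=\int_0^\infty h(s,t)\,ds .
$$

Then $p$ is smooth on $[0,1]$ and $p(0)=r^\nu\Gamma(\nu+1)\sigma^{-\nu-1}\neq0$. We must show that $p(1)\ne0$. Differentiation gives

$$
\begin{aligned}
zh_t+(t^2h_t)_t-\nu(\nu+1)h
&=\nu r\,s^\nu w^{\nu-2}e^{-\sigma s}\bigl(\sigma sw-2\nu w+(\nu-1)r\bigr)\\
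&=-\nu r\,\partial_s\bigl(s^{\nu+1}w^{\nu-1}e^{-\sigma s}\bigr).
\end{aligned}
$$

Integrating in $s$ yields (1) with $\nu$ in place of $n$. If $p(1)=0$, the equality in (2) follows, and its right side equals $\int_0^1|\nu p-tp'|^2dt\ge0$. Since $\operatorname{Re}z>0$, this contradicts (3).

## 3. Proof of Theorem 2

Fix $k$ and write

$$
(b,m,c)=(c_{k-1},c_k,c_{k+1}),\qquad \ell=a_{k+1}-a_k\in\{\alpha,1-\alpha\},\qquad e(t)=e^{-2\pi i\xi t}.
$$

Let $x=a_k-u$ with $0\le u\le1-\ell$. Every real $x$ has this form for some $k$. The function $t\mapsto\varphi(x+t)$ takes the values $b,m,c$ on $(0,u)$, $(u,u+\ell)$, $(u+\ell,1)$ respectively. Integrating and grouping the terms in two ways, we get

$$
2\pi i\xi\,e(-x)V(x,\xi)=(b-m)\bigl(1-e(u)\bigr)+(m-c)\bigl(1-e(u+\ell)\bigr)+c\bigl(1-e(1)\bigr) \tag{5}
$$

and

$$
2\pi i\xi\,e(-x)V(x,\xi)=P(\xi)+e(u)Q(\xi), \tag{6}
$$

where

$$
P(\xi)=b-c\,e(1),\qquad Q(\xi)=(m-b)-(m-c)\,e(\ell).
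$$

**Suppose $(c_k)$ is not strictly monotone.** Choose $k$ with $(m-b)(m-c)\ge0$. By the triangle inequality, both $|P|$ and $|Q|$ are at least $|b-c|$ everywhere. Take an integer $N\ge1/(1-\ell)$. Then

$$
|P(N)|=|b-c|=|Q(N/\ell)|,
$$

so by continuity $|P(\xi)|=|Q(\xi)|$ for some $\xi\in[N,N/\ell]$. Since $\xi(1-\ell)\ge1$, the point $e(u)$ covers the unit circle as $u$ runs through $[0,1-\ell]$. Hence (6) vanishes for some $u$, and $V$ has a zero.

**Suppose $(c_k)$ is strictly monotone.** Here we use the positivity idea of Pólya [P], which also underlies [GJM, Lemma 7.1]. Reflecting the three steps by $t\mapsto1-t$ preserves $|V|$ and $\ell$, so we may assume $b>m>c$.

Each of the three terms on the right of (5) then has nonnegative real part. If $V(x,\xi)=0$, it follows that $e(u)=e(u+\ell)=e(1)=1$. Thus $\xi$ and $\xi\ell$ are integers. Since $\ell$ is irrational, $\xi=0$. But $V(x,0)>0$, so $V$ has no zeros.

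Finally, if $\varphi\in L^p$ with $p<\infty$, then $c_k\to0$ as $k\to\pm\infty$. Such a sequence is not strictly monotone. ∎

## 4. Proof of Theorem 3

Following Hudson [Hu] and Lieb [L], we test against Gaussians. We use two standard facts, both also used in Hudson's argument.

* **Moyal's formula** [G, §4.3]: for $f,g,h\in L^2$,
$$\iint W(f,g)\,W(h,h)=\langle f,h\rangle\overline{\langle g,h\rangle}.$$
* **Borel–Carathéodory:** an entire function $q$ on $\mathbb C^d$ with $\operatorname{Re}q(\zeta)\le C(1+|\zeta|^2)$ is a polynomial of degree at most two.

The function $W(f,g)$ is bounded and continuous. After multiplying $f$ by one of $\pm1,\pm i$, we may assume that $\operatorname{Re}W(f,g)>0$ everywhere. For $\zeta\in\mathbb C^d$, put

$$
h_\zeta(t)=e^{-\pi|t|^2+2\pi\bar\zeta\cdot t},\qquad F(\zeta)=\langle f,h_\zeta\rangle,\qquad G(\zeta)=\langle g,h_\zeta\rangle .
$$

The functions $F$ and $G$ are entire. Since $W(h_\zeta,h_\zeta)$ is a positive Gaussian, Moyal's formula gives $\operatorname{Re}(F\overline G)>0$. So $G$ has no zeros, and $F/G$ is entire with positive real part. By Liouville's theorem applied to $e^{-F/G}$, we have $F=\lambda G$ for a constant $\lambda$.

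Write $G=e^q$ with $q$ entire. By Cauchy–Schwarz, $|G(\zeta)|\le Ce^{\pi|\zeta|^2}$, so $q$ has degree at most two.

For real $\xi$, the functions $F(-i\xi)$ and $G(-i\xi)$ are the Fourier transforms of $fe^{-\pi|t|^2}$ and $ge^{-\pi|t|^2}$. Hence $f=\lambda g$. The inverse Fourier transform of a generalized Gaussian is again one, so $ge^{-\pi|t|^2}$ is a generalized Gaussian. Therefore so is $g$. ∎
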